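\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbb G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
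\newcommand{\fm}{\mathfrak m}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\htimes}{\mathbin{\overline{\wedge}}}

\title[Sharp vanishing lines and Picard groups]{Sharp vanishing lines and Picard groups in the $\Sp_{k,n}$-local stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard showed that, at large primes, the Adams $E_2$-term of the $K(k)\vee\cdots\vee K(n)$-local sphere vanishes above filtration $n^2+n-k$. We prove that for $p>n+1$ the exact bound is $n^2$ for every $k$, apart from one copy of $\Z/p^\infty$ in filtration $n^2+1$ when $k=0$. We then show that the algebraic Picard group of this local category is infinite cyclic for all $k<n$ and all primes. As a result the Picard group itself is $\Z$ when $k<n$, $p>n+1$ and $2p-2\ge n^2$. We also prove that the local Brown--Comenetz dual of the sphere is dualizable only when $k=n$, which answers a question of Heard.
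\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Hea} Heard developed the theory of the category $\Sp_{k,n}$ of $K(k)\vee\cdots\vee K(n)$-local spectra. As $k$ runs from $0$ to $n$, these categories pass from the $E(n)$-local to the $K(n)$-local category, the two cases treated by Hovey and Strickland \cite{HSt}. Descent along Morava $E$-theory $E_n$ gives an Adams spectral sequence
\begin{equation}\label{eq:ass}
E_2^{s,t}\Longrightarrow \pi_{t-s}L_{k,n}S^0 .
\end{equation}
Heard proved that $E_2^{s,t}=0$ for $s>n^2+n-k$ under the hypothesis
\begin{equation}\tag{H}\label{H}
p-1 \text{ divides no positive integer $h$ with } k\le h\le n
\end{equation}
\cite[Theorem 1.2]{Hea}. The case $k=n$ is Morava's vanishing theorem, and the case $k=0$ is due to Hovey and Sadofsky \cite{HSa}. Heard deduced that the Picard group $\Pic_{k,n}$ of $\Sp_{k,n}$ is algebraic if, in addition, $2p-2\ge n^2+n-k$ \cite[Theorem 1.3]{Hea}.

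Two problems remain: to find the true position of the vanishing line, and to compute the Picard group. The algebraic Picard group is known at both ends. It is infinite cyclic for $k=0$ \cite{HSa}. For $k=n\ge2$ it is a profinite group of rank two over $\Z_p$, by a theorem of Barthel, Schlank, Stapleton and Weinstein \cite{BSSW2}. As far as we know, it has not been determined for $0<k<n$. We shall see that the vanishing line is essentially the $K(n)$-local one for every $k$, whereas the algebraic Picard group is the $E(n)$-local one for every $k<n$.

\subsection{Contents of the paper}
In Section \ref{sec:stack} we express the $E_2$-term through the moduli stack of formal groups. Section \ref{sec:coheight} contains a rigidity statement for sheaves supported in heights $n-1$ and $n$, which is used in all later sections.

In Section \ref{sec:vanishing} we locate the vanishing line (Theorem \ref{thm:sharp}).

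\begin{thm}\label{thm:A}
Let $0\le k\le n$ and $p>n+1$. In \eqref{eq:ass} we have $E_2^{s,t}=0$ for $s>n^2$, with the single exception that $E_2^{n^2+1,0}\cong\Z/p^\infty$ when $k=0$. Moreover, $E_2^{n^2,*}\neq0$.
\end{thm}

For the $E(n)$-local sphere, this replaces the Hovey--Sadofsky bound $n^2+n$ by the optimal bound $n^2+1$. The proof has one deep input, namely a cohomology computation from the recent preprint \cite{OAI} on chromatic splitting, which we state as Theorem \ref{thm:oai}. Only Theorem \ref{thm:A} and Theorem \ref{thm:C}(a) below depend on that preprint. A different argument lowers Heard's line throughout his range of primes (Theorem \ref{thm:minusone}).

\begin{thm}\label{thm:B}
Let $1\le k<n$ and assume \eqref{H}. Then $E_2^{s,t}=0$ for $s>n^2+n-k-1$. For $k=n-1$ this bound is $n^2$, and it is attained.
\end{thm}

If \eqref{H} fails, there is no horizontal vanishing line on the $E_2$-page (Remark \ref{rem:necessary}). The exact line is therefore now known except when $p\le k\le n-2$, a range that we do not settle.

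Section \ref{sec:picard} concerns the Picard group (Theorems \ref{thm:picalg} and \ref{thm:pic}).

\begin{thm}\label{thm:C}
Let $0\le k<n$, and let $p$ be any prime. Then $\Pic^{\alg}_{k,n}\cong\Z$, and
\[
\Pic_{k,n}\cong\Z\oplus\kappa_{k,n},
\]
where $\Z$ is generated by $L_{k,n}S^1$ and $\kappa_{k,n}$ is a $p$-group of finite exponent. We have $\kappa_{k,n}=0$, and so $\Pic_{k,n}\cong \Z$, in each of the following cases:
\begin{enumerate}
\item[(a)] $p>n+1$ and $2p-2\ge n^2$;
\item[(b)] $k\ge1$, \eqref{H} holds, and $2p-2\ge n^2+n-k-1$.
\end{enumerate}
\end{thm}

For $k=0$ the decomposition is due to Hovey and Sadofsky, who showed that $\kappa_{0,n}$ vanishes when $2p-2\ge n^2+n$. In the range $n^2\le 2p-2<n^2+n$, Kato, Kawamoto, Okajima and Shimomura \cite{KKOS} showed that elements of $\kappa_{0,n}$ become trivial $K(n)$-locally. By (a) they are already trivial; the first new case is $(n,p)=(6,19)$. We do not claim that the bound in (a) is optimal.

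Finally, in Section \ref{sec:bc} we answer \cite[Question 7.11]{Hea} about the local Brown--Comenetz dual $I_{k,n}$ of the sphere (Theorem \ref{thm:bc}).

\begin{thm}
At every prime, $I_{k,n}$ is dualizable in $\Sp_{k,n}$ if and only if $k=n$.
\end{thm}

\subsection*{The case $k=1$}
Here we can also identify the exotic part at every prime (Theorem \ref{thm:k1}). At odd primes this determines the height two Picard group left open in \cite[Remark 6.9]{Hea}.

\begin{thm}
For $n\ge2$ and every prime, localization induces an isomorphism $\Pic_{0,n}\cong\Pic_{1,n}$. In particular, $\Pic_{1,2}\cong\Z$ for $p\ge5$, and $\Pic_{1,2}\cong\Z\oplus\Z/3\oplus\Z/3$ for $p=3$.
\end{thm}

\subsection*{Conventions and notation}
We fix a prime $p$ and a height $n\ge1$, and write $X\htimes Y=L_{k,n}(X\wedge Y)$. We put $v_0=u_0=p$ and $I_h=(v_0,\dots,v_{h-1})$, so that $I_0=0$. Numbered references to \cite{Hea} follow the arXiv version.

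\section{The $E_2$-term and the moduli stack of formal groups}\label{sec:stack}

\subsection{Sheaves}
Our reference for this subsection is \cite{Goe}. Let $\cM$ be the stack of one-dimensional formal groups over $\Z_{(p)}$-algebras, and let $\omega$ be the line bundle of invariant differentials. Quasi-coherent sheaves on $\cM$ are evenly graded $BP_*BP$-comodules, and $H^s(\cM,\omega^t)=\Ext^{s,2t}_{BP_*BP}(BP_*,BP_*)$. The open substack $\cM_{\le n}$ of groups of height at most $n$ has the affine faithfully flat cover $\Spec (E_n)_0$.

\begin{nota}
A \emph{sheaf} is a quasi-coherent sheaf on $\cM_{\le n}$, and $H^s(\cF)=H^s(\cM_{\le n},\cF)$. A sheaf is \emph{coherent} if its pullback to $(E_n)_0$ is finitely generated; every sheaf is a filtered union of coherent ones. For $0\le h\le n$ and $t\in\Z$ we put $\cO_h(t)=\omega^t/I_h$. A sheaf is \emph{$h$-filtered} if it has a finite filtration with quotients of the form $\cO_h(t)$.
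\end{nota}

For $h<n$ there are exact sequences
\begin{gather}
0\to\cO_h(t-p^h+1)\xrightarrow{v_h}\cO_h(t)\to\cO_{h+1}(t)\to0,\label{eq:koszul}\\
0\to\cO_h(t)\to v_h^{-1}\cO_h(t)\to\cO_h(t)/v_h^\infty\to0.\label{eq:chromatic}
\end{gather}
The sheaf $\cO_h(t)/v_h^\infty$ is a filtered union of $(h+1)$-filtered sheaves.

\begin{lem}\label{lem:conormal}
The sheaf $I_k^m/I_k^{m+1}$ has a finite filtration with quotients $\cO_k(t)$, where $t\le0$.
\end{lem}
\begin{proof}
The images of the ideals $I_i$ filter the vector bundle $I_k/I_k^2$, with quotients $\cO_k(1-p^i)$ for $0\le i<k$. Since $v_0,\dots,v_{k-1}$ is a regular sequence, $I_k^m/I_k^{m+1}$ is the $m$-th symmetric power of this bundle.
\end{proof}

\subsection{The $E_2$-term}
The cosimplicial group $\pi_{2t}L_{k,n}(E_n^{\wedge \bullet+1})$ is the $I_k$-adic completion of the \v Cech complex of $\omega^t$, and the odd homotopy groups vanish; see \cite[Proposition 2.24 and the proof of Proposition 4.16]{Hea}. We therefore have a Milnor sequence
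\begin{equation}\label{eq:milnor}
0\to{\varprojlim_m}^1H^{s-1}(\omega^t/I_k^m)\to E_2^{s,2t}\to\varprojlim_m H^s(\omega^t/I_k^m)\to0 .
\end{equation}
For $k=0$ this says that $E_2^{s,2t}=H^s(\omega^t)$.

\begin{lem}\label{lem:torsion}
If $t\ne0$, then $E_2^{s,2t}$ is killed by a power of $p$. It is zero unless $p-1$ divides $t$.
\end{lem}
\begin{proof}
For $a\in\Z_{(p)}^\times$, the automorphism $[a]$ of formal groups acts naturally on all sheaves, and it acts trivially on $\cO$. It therefore acts trivially on $H^s(\cF)=\Ext^s(\cO,\cF)$. On $\omega^t/I_k^m$ it is multiplication by $a^t$, so $(a^t-1)^2$ kills $E_2^{s,2t}$ by \eqref{eq:milnor}. Take for $a$ an integer greater than $1$ which generates $\F_p^\times$.
\end{proof}

\begin{lem}\label{lem:complete}
Suppose that $H^s(\cO_k(t))=0$ for all $t$ and all $s>d$. Then $E_2^{s,*}=0$ for $s>d$, and $E_2^{d,2t}\to H^d(\cO_k(t))$ is surjective.
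\end{lem}
\begin{proof}
By Lemma \ref{lem:conormal}, the sheaves $\omega^t/I_k^m$ have no cohomology above degree $d$, and the transition maps on $H^d$ are surjective. Now apply \eqref{eq:milnor}.
\end{proof}

\subsection{Change of rings}
Let $\F$ be the field of degree $\operatorname{lcm}(1,\dots,n)$ over $\F_p$, and let $W=W(\F)$. For $1\le h\le n$ let $\Gamma_h$ be the Honda formal group of height $h$ over $\F$, and let $\bS_h$ be its automorphism group. We write $\lambda$ for the character of $\bS_h$ on the invariant differentials of $\Gamma_h$. The $p$-cohomological dimension of $\bS_h$ is $h^2$ if $p-1\nmid h$, and is infinite otherwise \cite[Theorem 6.2.10]{Rav}.

Put $\bS=\bS_n$, and let $R=W[\![u_1,\dots,u_{n-1}]\!]$ be the deformation ring of $\Gamma_n$, with maximal ideal $\fm$. The map $\Spec R\to\cM_{\le n}$ is faithfully flat. The pullback $\cF(R)$ of a sheaf has a semilinear action of $\bS$.

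\begin{defn}
Let $H^s_c(\bS,\cF)$ be the cohomology of the cochain complex
\[
C^\bullet(\cF)=C(\bS^{\bullet},R)\otimes_R\cF(R),
\]
where $C(-,R)$ denotes continuous functions.
\end{defn}

The functor $C^\bullet$ is exact and preserves filtered colimits. For coherent $\cF$ it gives the usual continuous cochains with values in the profinite module $\cF(R)$. Hence $H^s_c(\bS,\cF)=0$ for all $\cF$ when $s>n^2$ and $p-1\nmid n$.

Suppose that $\cF$ is $p$-power torsion, and write $\otimes W$ for $\otimes_{\Z_p}W$. The natural map from the \v Cech complex of $\cF$ for the cover $\Spec R$ to $C^\bullet(\cF)$ extends $W$-linearly. Let $D^s(\cF)$ be the cohomology of the cone of this extension, so that there is a long exact sequence
\begin{equation}\label{eq:defect}
\cdots\to D^{s-1}(\cF)\to H^s(\cF)\otimes W\to H_c^s(\bS,\cF)\to D^s(\cF)\to\cdots .
\end{equation}
The functors $D^s$ preserve filtered colimits, and they turn short exact sequences into long exact sequences.

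Morava's change of rings theorem \cite{Mor,Dev} says that $D^*(\cF)=0$ when $\cF$ is $I_n$-power torsion. The same theorem at height $h$ gives
\begin{equation}\label{eq:morava}
H^s(v_h^{-1}\cO_h(t))\otimes W\cong H^s(\bS_h,\lambda^t)\qquad(1\le h\le n).
\end{equation}
The sum of the right-hand sides over $t$ modulo $p^h-1$ is the cohomology of the pro-$p$ Sylow subgroup of $\bS_h$ with coefficients in $\F$. Thus \eqref{eq:morava} is non-zero for some $t$ if and only if $0\le s\le\operatorname{cd}_p\bS_h$. In degree zero we obtain $\bigoplus_tH^0(v_h^{-1}\cO_h(t))=\F_p[v_h^{\pm1}]$. In particular, $H^0(\cF)$ is finite if $\cF$ is $h$-filtered and $h\ge1$.

\section{Invariants in coheight one}\label{sec:coheight}

In this section $n\ge2$ and $h=n-1$. We put $A=R/I_h=\F[\![u]\!]$, where $u=u_h$, and $K=\F(\!(u)\!)$. Let $L$ be the $K$-algebra classifying isomorphisms between $\Gamma_h$ and the formal group over $K$. By a theorem of Gross \cite[Theorem 3.5]{Gro}, $L$ is a totally ramified Galois field extension of $K$ with group $\bS_h$. It has an action of $\bS$ which commutes with that of $\bS_h$. The idea of comparing adjacent heights through $L$ is Torii's \cite{Tor}; see also \cite{BMR}. We need to know its invariants under arbitrarily small subgroups.

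\begin{lem}\label{lem:constants}
For every open subgroup $U\subseteq\bS$ we have $K^U=L^U=\F$.
\end{lem}
\begin{proof}
Suppose that $f\in K^U\setminus\F$. After inverting $f$ or subtracting a constant, we may assume that $f$ has positive valuation. Then $U$ fixes $\F(\!(f)\!)$, over which $K$ is finite, and so some open subgroup $U'$ acts trivially on $A$. Each element of $U'$ then lifts to an automorphism of the formal group over $A$. The endomorphism ring of that formal group thus has $\Z_p$-rank at least $n^2$. But it embeds in the endomorphism ring over $\overline K$, which has rank $h^2$. Hence $K^U=\F$.

If $x\in L^U$, then the minimal polynomial of $x$ over $K$ has coefficients in $K^U=\F$. Since $L/K$ is totally ramified, $x\in\F$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\cF$ be an $(n-1)$-filtered sheaf, and let $U\subseteq\bS$ be an open subgroup. Then the natural map
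\[
H^0(\cF)\otimes W\to\cF(R)^U
\]
is bijective. In particular, an element of $\cF(R)$ which is fixed by $U$ is fixed by $\bS$.
\end{prop}
\begin{proof}
Let $j\colon\cM_{\le h}\to\cM_{\le n}$ be the inclusion, and put $\cF'=j_*j^*\cF$. Then $\cF'(R)=\cF(R)[1/u]$, so $\cF$ embeds in $\cF'$ with $I_n$-power torsion quotient. By change of rings, $H^0(\cF'/\cF)\otimes W$ injects into $(\cF'/\cF)(R)$. A diagram chase therefore reduces us to proving the claim for $\cF'$.

Choose $m$ with $I_h^m\cF=0$, and put $B=R[1/u]/I_h^m$. Let $R'$ be the deformation ring of $\Gamma_h$. By Lubin--Tate theory, $\Spf R'$ is a pro-\'etale $\bS_h$-torsor over the completion of $\cM_{\le h}\otimes W$ along the height $h$ locus. Its pullback to $B$ is an $\bS_h$-Galois extension $\widetilde B$, with $\widetilde B/I_h=L$. Since $R$ is flat over $\cM_{\le n}$, the ring $\widetilde B$ is flat over $R'/I_h^m$. The group $\bS$ acts on $\widetilde B$ by $R'$-algebra maps which commute with $\bS_h$. Galois descent gives
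\[
\cF'(R)=(N\otimes_{R'}\widetilde B)^{\bS_h},\qquad\text{where } N=\cF(R').
\]
Here $N$ has finite length, and $\bS$ acts only on $\widetilde B$.

For each $R'/I_h^m$-module $M$ of finite length, consider the map $M\to(M\otimes_{R'}\widetilde B)^U$. It is injective by faithful flatness. Its target is left exact in $M$, and equals $\F$ for $M=\F$ by Lemma \ref{lem:constants}. The length of the target is thus at most that of $M$, and the map is bijective. Taking $M=N$, we find that $\cF'(R)^U=N^{\bS_h}$. This is $H^0(\cF')\otimes W$ by change of rings at height $h$.
\end{proof}

\section{Vanishing lines in the Adams spectral sequence}\label{sec:vanishing}

\subsection{The sharp line}
For $1\le h<n$ let $B_h=(R/I_h)[1/u_h]$. Let $\widetilde B_h$ be the $\bS_h$-Galois extension of $B_h$ classifying isomorphisms between $\Gamma_h$ and the formal group over $B_h$. It is a union of finite \'etale $B_h$-algebras, and it has a commuting action of $\bS$. We define $H^*_c(\bS,\widetilde B_h)$ by means of the complex $C(\bS^\bullet,R)\otimes_R\widetilde B_h$. In other words, a cochain is continuous, takes values in one finite cover, and has poles of bounded order.

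The following is the coefficient computation of \cite{OAI}. It is stated, with this convention on cochains, in Section 1.2 of that paper.

\begin{thm}[OpenAI]\label{thm:oai}
If $p>n+1$ and $1\le h<n$, then $H^*_c(\bS,\widetilde B_h)$ is an exterior algebra over $\F$ on classes of degrees $1,3,\dots,2(n-h)-1$.
\end{thm}

We use only the consequence that these groups vanish above degree $(n-h)^2$.

\begin{lem}\label{lem:local}
If $p>n+1$ and $1\le h<n$, then $D^s(v_h^{-1}\cO_h(t))=0$ for $s>h^2+(n-h)^2$.
\end{lem}
\begin{proof}
Write $\cF=v_h^{-1}\cO_h(t)$. Over $\widetilde B_h$ the universal isomorphism identifies $\omega^t$ with $\lambda^t$, on which $\bS$ acts trivially. Thus
\[
C^\bullet(\cF)\otimes_{B_h}\widetilde B_h\cong\bigl(C(\bS^\bullet,R)\otimes_R\widetilde B_h\bigr)\otimes_\F\lambda^t
\]
as complexes of discrete $\bS_h$-modules. By Galois descent, each term has no higher $\bS_h$-cohomology, and the invariants form the complex $C^\bullet(\cF)$. We obtain a spectral sequence
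\[
H^a\bigl(\bS_h,H^b_c(\bS,\widetilde B_h)\otimes\lambda^t\bigr)\Longrightarrow H_c^{a+b}(\bS,\cF).
\]
Its terms vanish if $a>h^2$ or $b>(n-h)^2$. By \eqref{eq:morava} we also have $H^s(\cF)=0$ for $s>h^2$. The claim now follows from \eqref{eq:defect}.
\end{proof}

\begin{prop}\label{prop:defect}
If $p>n+1$ and $1\le h\le n$, then $D^s(\cO_h(t))=0$ for $s>n^2-n-h+1$. Consequently,
\[
H^s(\cO_h(t))\otimes W\cong H^s_c(\bS,\cO_h(t))\qquad\text{for } s\ge n^2 .
\]
\end{prop}
\begin{proof}
For $h=n$ all the groups $D^s$ vanish, which proves both claims. We proceed by downward induction on $h$. For $h<n$, the sequence \eqref{eq:chromatic} gives an exact sequence
\[
D^{s-1}(\cO_h(t)/v_h^\infty)\to D^s(\cO_h(t))\to D^s(v_h^{-1}\cO_h(t)).
\]
Let $s>n^2-n-h+1$. The first group is zero by induction. Since $h(n-h)\ge n-1$ and $h(n-h)\ge h$, we have
\[
h^2+(n-h)^2=n^2-2h(n-h)\le n^2-n-h+1 .
\]
The third group is therefore zero by Lemma \ref{lem:local}. Finally, $n^2-n-h+1\le n^2-2$ when $1\le h<n$, so the second claim follows from \eqref{eq:defect}.
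\end{proof}

\begin{thm}\label{thm:sharp}
Let $0\le k\le n$ and $p>n+1$. Then $E_2^{s,t}=0$ for $s>n^2$, except that $E_2^{n^2+1,0}\cong\Z/p^\infty$ when $k=0$. Moreover, $E_2^{n^2,*}\ne0$.
\end{thm}
\begin{proof}
Since $\operatorname{cd}_p\bS=n^2$, Proposition \ref{prop:defect} shows that
\begin{equation}\label{eq:modI}
H^s(\cO_h(t))=0\qquad\text{for } s>n^2,\ 1\le h\le n,\ t\in\Z .
\end{equation}
For $k\ge1$, the vanishing statement now follows from Lemma \ref{lem:complete}.

Let $k=0$. If $t\ne0$ and $s>n^2$, then $H^s(\omega^t)$ is $p$-divisible by \eqref{eq:koszul} and \eqref{eq:modI}. It is also killed by a power of $p$ (Lemma \ref{lem:torsion}), so it is zero.

Now let $t=0$. The stack $\cM\otimes\Q$ is the classifying stack of the multiplicative group, so it has no higher cohomology. Hence $H^s(\cO)\cong H^{s-1}(\cO/p^\infty)$ for $s\ge2$. This is zero for $s>n^2+1$ by \eqref{eq:modI}. The proof of Proposition \ref{prop:defect} shows that $D^s(\cO_1(0))=0$ for $s\ge n^2-1$, and so the same holds for $\cO/p^\infty$. As $H^{n^2}_c(\bS,-)$ is right exact and preserves filtered colimits, we get
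\[
H^{n^2+1}(\cO)\otimes W\cong H^{n^2}_c(\bS,\cO/p^\infty)\cong H^{n^2}_c(\bS,R)\otimes\Q/\Z_{(p)} .
\]
By \cite[Theorems A and B]{BSSW1} and Galois descent, $H_c^{n^2}(\bS,R)$ is the sum of a free $W$-module of rank one and a module killed by a power of $p$. It follows that $H^{n^2+1}(\cO)\cong\Z/p^\infty$.

It remains to show that the line $s=n^2$ is non-zero. By \eqref{eq:morava} and $v_n$-periodicity, there is a $t\ne0$ with $H^{n^2}(\cO_n(t))\ne0$. Consider the maps
\[
E_2^{n^2,2t}\to H^{n^2}(\cO_k(t))\to H^{n^2}(\cO_{k+1}(t))\to\cdots\to H^{n^2}(\cO_n(t)).
\]
The first is the identity for $k=0$, and is surjective by Lemma \ref{lem:complete} for $k\ge1$. The others are surjective by \eqref{eq:koszul} and the vanishing in degree $n^2+1$ just proved.
\end{proof}

\subsection{The remaining primes}
The next result is independent of Theorem \ref{thm:oai}. As in the work of Culver and Zhang \cite{CZ}, we turn a question about top cohomology into a question about invariants by means of duality.

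\begin{thm}\label{thm:minusone}
Let $1\le k<n$ and assume \eqref{H}. Then $E_2^{s,t}=0$ for $s>n^2+n-k-1$. If $k=n-1$, then $E_2^{n^2,*}\ne0$.
\end{thm}
\begin{proof}
Put $h=n-1$ and use the notation of Section \ref{sec:coheight}. We first show that
\begin{equation}\label{eq:top}
H^{n^2}(\cO_h(t)/v_h^\infty)=0\qquad\text{for all }t .
\end{equation}
After tensoring with $W$, this group becomes $H^{n^2}_c(\bS,K/A\otimes\omega^t)$. Since $p-1\nmid n$, the group $\bS$ is an orientable Poincar\'e duality group of dimension $n^2$ \cite{Str}. Using the residue pairing, we find that the Pontryagin dual of this cohomology group is $(\Omega^1_{A/\F}\otimes\omega^{-t})^{\bS}$, where the differentials are continuous.

By Hopkins and Gross \cite{HG,Str}, there is an equivariant isomorphism $\Omega^{n-1}_{R/W}\cong\omega^n\otimes\det^{\pm1}$. Here $\det\colon\bS\to\Z_p^\times$ is the reduced norm, and the sign depends on conventions. The conormal bundle of $A$ in $R/p$ is filtered by powers of $\omega$. Hence $\Omega^1_{A/\F}\otimes\omega^{-t}\cong\cO_h(c)(R)\otimes\det^{\pm1}$ for some integer $c$.

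An invariant element is therefore an element of $\cO_h(c)(R)$ on which $\bS$ acts through the character $\det^{\mp1}$ modulo $p$. It is fixed by an open subgroup, and so by all of $\bS$ (Proposition \ref{prop:rigid}). The character is non-trivial, because \eqref{H} forces $p$ to be odd. The element is thus zero, which proves \eqref{eq:top}.

By \eqref{eq:chromatic}, \eqref{eq:morava} and \eqref{eq:top}, we have $H^s(\cO_{n-1}(t))=0$ for $s>n^2$. For $k\le i<n-1$ we have $H^s(v_i^{-1}\cO_i(t))=0$ when $s>i^2$. By \eqref{eq:chromatic}, passing from $\cO_{i+1}$ to $\cO_i$ raises the bound by at most one. Thus $H^s(\cO_k(t))=0$ for $s>n^2+n-k-1$, and Lemma \ref{lem:complete} applies. For $k=n-1$, the last paragraph of the proof of Theorem \ref{thm:sharp} now shows that $E_2^{n^2,*}\ne0$.
\end{proof}

\begin{rem}\label{rem:necessary}
Hypothesis \eqref{H} is necessary for a horizontal vanishing line on the $E_2$-page. To see this, suppose that such a line exists. The $I_k$-adically completed \v Cech complex is an exact functor of coherent sheaves. So, for each $h\ge k$, the sequences \eqref{eq:koszul} give a vanishing bound for $H^*(\cO_h(t))$ which is uniform in $t$. The same bound holds for the colimit $v_h^{-1}\cO_h(t)$. If $h\ge1$, then \eqref{eq:morava} shows that $\operatorname{cd}_p\bS_h$ is finite, that is, $p-1\nmid h$.

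If \eqref{H} holds and $p\le n+1$, then $k\ge p$. The only cases not settled above are thus those of the following question.
\end{rem}

\begin{quest}
Suppose that \eqref{H} holds and that $p\le k\le n-2$. Is $E_2^{s,t}=0$ for $s>n^2$?
\end{quest}

\section{The Picard group of the $\Sp_{k,n}$-local category}\label{sec:picard}

\subsection{The algebraic Picard group}
Let $\cM_{k,n}\subseteq\cM_{\le n}$ be the closed substack defined by $I_k$, and let $\widehat\cM_{k,n}$ be the formal completion along it. A line bundle $\cL$ on $\widehat\cM_{k,n}$ is a compatible system of line bundles $\cL/I_k^m$ on the substacks defined by the ideals $I_k^m$.

Heard defines $\Pic^{\alg}_{k,n}$ as the first cohomology of the units in the completed \v Cech complex of $\cO$ \cite[Definition 6.12]{Hea}. The ring $(E_n)_0$ is local and $I_k$-adically complete, so flat descent identifies this group with $\Pic(\widehat\cM_{k,n})$. We begin with the closed substack itself.

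\begin{lem}\label{lem:reduced}
If $k<n$, then every line bundle on $\cM_{k,n}$ is isomorphic to $\cO_k(t)$ for a unique $t$.
\end{lem}
\begin{proof}
Let $\cL$ be a line bundle. Its pushforward to $\cM$ is a non-zero $BP_*BP$-comodule. The lowest degree elements of a non-zero finitely generated subcomodule are primitive, so some $\cL\otimes\omega^t$ has a non-zero section $e$.

Over the regular local ring $R/I_k$, this section is given by an element $f\ne0$. Formal groups over an algebraically closed field are classified by their height, so the zero locus of $f$ is a union of height strata. It misses the generic point, and hence lies in the zero locus of $u_k$. Thus $f$ is a unit times $u_k^a$ for some $a\ge 0$. The sections $e$ and $v_k^a$ then have the same divisor, and so $\cL\otimes\omega^t\cong\cO_k(a(p^k-1))$.

For uniqueness, let $t\ne0$. If $k=0$, then $\cO_k(t)$ has no non-zero sections. If $k\ge1$, then any section is a scalar multiple of $v_k^b$ with $b\ne0$, and this does not generate the stalk at the closed point.
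\end{proof}

When $k=n-1$ we need the computation of the $K(n)$-local algebraic Picard group. Let $\bG_n=\bS\rtimes\Gal(\F/\F_p)$. The following is contained in \cite[Theorem D]{BSSW2} and the discussion around it. That paper works over $\overline\F_p$, which gives the same cohomology group by Galois descent.

\begin{thm}[Barthel--Schlank--Stapleton--Weinstein]\label{thm:bssw}
For $n\ge2$, the $\Z_p$-module $H^1_c(\bG_n,1+\fm)$ is generated by the class $w$ of $\omega^{p^n-1}$, by the classes of continuous characters $\bG_n\to1+p\Z_p$, and, if $n=p=2$, by one further class of order two.
\end{thm}

\begin{thm}\label{thm:picalg}
For $0\le k<n$ and every prime $p$, the group $\Pic^{\alg}_{k,n}$ is infinite cyclic, generated by $\omega$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:reduced}, it suffices to show that a line bundle $\cL$ on $\widehat\cM_{k,n}$ is trivial whenever $\cL/I_k$ is trivial. There is nothing to prove if $k=0$.

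Suppose first that $1\le k\le n-2$. We follow the method of Grothendieck's Lefschetz theorem for Picard groups \cite{SGA2}. The substack $\cM_{\le n}$ is the complement in $\cM$ of the zero locus of $I_{n+1}$. The local cohomology of $BP_*/I_k$ at this ideal is concentrated in degree $n+1-k\ge3$. Therefore
\[
H^1(\cO_k(t))\cong\Ext^{1,2t}_{BP_*BP}(BP_*,BP_*/I_k).
\]
This is zero for $t\le0$, because the normalized cobar complex is zero in that bidegree. By Lemma \ref{lem:conormal}, $H^1(I_k^m/I_k^{m+1})=0$ for all $m$. This group contains the obstruction to lifting a trivialization of $\cL/I_k^m$ to $\cL/I_k^{m+1}$. Hence $\cL$ is trivial.

Now suppose that $k=n-1\ge1$, and use the notation of Section \ref{sec:coheight}, with $h=k$. We claim that
\begin{equation}\label{eq:claim}
\cL(R)\text{ has a generator on which $\bS$ acts by a continuous character }\bS\to\Z_p^\times .
\end{equation}
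Choose a generator which lifts a trivialization of $\cL/I_h$. It defines a cocycle on $\bG_n$ with values in $1+I_hR$. The class $c\in H^1_c(\bG_n,1+\fm)$ of this cocycle lies in the kernel of the $\Z_p$-linear reduction map
\[
\rho\colon H^1_c(\bG_n,1+\fm)\to H^1_c(\bG_n,1+uA).
\]
By Theorem \ref{thm:bssw} we can write $c=aw+\psi+\epsilon$. Here $a\in\Z_p$, $\psi$ is a character with values in $1+p\Z_p$, and $2\epsilon=0$; moreover $\epsilon=0$ unless $n=p=2$. Since $\rho(\psi)=0$, we have $\rho(2aw)=0$.

If $a\ne0$, then $\rho(p^iw)=0$ for some $i$. This means that $\omega^b\otimes A$ has an invariant generator $e$, where $b=p^i(p^n-1)$. Then $e^{p^h-1}/v_h^b$ is an invariant element of $K$ of valuation $-b\ne0$, contrary to Lemma \ref{lem:constants}. So $a=0$, which proves \eqref{eq:claim} unless $n=p=2$.

If $n=p=2$, divide the chosen cocycle by $\psi$. We obtain a cocycle $\gamma$ on $\bS$ with values in $1+2R$, such that $\gamma(g)^2=g(f)/f$ for some $f\in R^\times$. As $\gamma(g)^2\equiv1\pmod4$, the class of $f$ lies in $(R/4)^{\bS}$. This ring is $W/4$, because $A^{\bS}=\F$. After multiplying $f$ by a unit of $W$, we may assume that $f=1+4f'$ with $f'\in\fm$. By Hensel's lemma there is a $y\in R$ with $y^2+y=f'$, and then $f=(1+2y)^2$. Thus $\gamma$ is cohomologous to a cocycle with values in $\{\pm1\}$, and \eqref{eq:claim} holds in this case too.

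Let $e$ be a generator as in \eqref{eq:claim}, and let $m\ge1$. Since $p^m\in I_h^m$, the image of $e$ in $\cL(R)/I_h^m$ is fixed by an open subgroup of $\bS$. The sheaf $\cL/I_h^m$ is $h$-filtered by Lemma \ref{lem:conormal}. So, by Proposition \ref{prop:rigid}, this image is a $W$-linear combination of global sections of $\cL/I_h^m$. As $R$ is local, one of these sections generates $\cL(R)/I_h^m$, and hence trivializes $\cL/I_h^m$.

The trivializations of the sheaves $\cL/I_h^m$ thus form an inverse system of non-empty sets. These sets are finite, as noted after \eqref{eq:morava}. Their limit is non-empty, and so $\cL$ is trivial.
\end{proof}

\subsection{Invertible spectra}
By \cite[Theorem 6.8]{Hea}, an object $X\in\Sp_{k,n}$ is invertible if and only if the $E_n$-module $E_n\htimes X$ is equivalent to $E_n$ or $\Sigma E_n$. In the first case we call $X$ \emph{even}. The groups $\pi_0(E_n^{\htimes\bullet+1}\htimes X)$ then define a line bundle $\cL_X$ on $\widehat\cM_{k,n}$. This construction is multiplicative, and it sends $L_{k,n}S^{-2}$ to $\omega$.

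\begin{defn}
Let $\kappa_{k,n}\subseteq\Pic_{k,n}$ be the subgroup of even $X$ for which $\cL_X$ is trivial.
\end{defn}

The next lemma is the standard argument going back to \cite{HMS}.

\begin{lem}\label{lem:kappa}
The group $\kappa_{k,n}$ has a finite filtration whose quotients are subquotients of the groups $E_2^{r,r-1}$ with $r\ge2$.
\end{lem}
\begin{proof}
Consider the group of pairs $(X,\iota)$, where $\iota$ is a trivialization of $\cL_X$. It surjects onto $\kappa_{k,n}$. The Adams $E_2$-term of $X$ is a free module over that of the sphere, on the generator $\iota\in E_2^{0,0}(X)$.

Let $F^r$ consist of the pairs for which $\iota$ survives to the $E_r$-page. For such a pair, $E_r(X)$ is free on $\iota$, and so $d_r(\iota)=\phi\cdot\iota$ for a unique $\phi\in E_r^{r,r-1}$. By the Leibniz rule this defines a homomorphism $F^r\to E_r^{r,r-1}$, with kernel $F^{r+1}$.

The spectral sequences converge strongly, and they have a horizontal vanishing line on a finite page, independent of $X$ \cite[Proposition 4.13]{Hea}. For large $r$ and $(X,\iota)\in F^r$, the class $\iota$ is therefore realized by a map $L_{k,n}S^0\to X$. This map is an equivalence, since $E_n\htimes-$ is conservative \cite[Corollary 4.7]{Hea}.
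\end{proof}

\begin{thm}\label{thm:pic}
If $k<n$, then $\Pic_{k,n}\cong\Z\oplus\kappa_{k,n}$, with $\Z$ generated by $L_{k,n}S^1$. The group $\kappa_{k,n}$ is a $p$-group of finite exponent, and it is zero in cases (a) and (b) of Theorem \ref{thm:C}.
\end{thm}
\begin{proof}
By Theorem \ref{thm:picalg}, each invertible $X$ has exactly one suspension $\Sigma^dX$ which lies in $\kappa_{k,n}$. This gives the decomposition. For $r\ge2$, Lemma \ref{lem:torsion} shows that $E_2^{r,r-1}$ is killed by a power of $p$, and is zero if $r<2p-1$. In case (a) it is also zero for $r\ge2p-1$, by Theorem \ref{thm:sharp}. In case (b) the same holds by Theorem \ref{thm:minusone}. Now apply Lemma \ref{lem:kappa}.
\end{proof}

\subsection{The case $k=1$}
Recall that $L_{1,n}X\simeq(L_nX)^\wedge_p$ \cite[Proposition 2.24]{Hea}.

\begin{thm}\label{thm:k1}
For $n\ge2$ and every prime, $\Pic_{0,n}\to\Pic_{1,n}$ is an isomorphism.
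\end{thm}
\begin{proof}
By Theorem \ref{thm:pic}, it is enough to show that the map is injective on $\kappa_{0,n}$ and that its image contains $\kappa_{1,n}$.

Let $Y\in\kappa_{0,n}$ satisfy $Y^\wedge_p\simeq L_{1,n}S^0$. The group $H^1(\cO)$ is $p$-power torsion. It has no elements of order $p$, since $H^0(\cO)$ surjects onto $H^0(\cO_1(0))=\F_p$, and so it is zero. Lemma \ref{lem:torsion} and the Adams spectral sequence for $Y$ now show that $\pi_{-1}Y$ has finite exponent. It follows that $\pi_0(Y_p^\wedge)\cong\Ext(\Z/p^\infty,\pi_0Y)$. Every element of this group is congruent modulo $p$ to one coming from $\pi_0Y$. Applying this to the given equivalence, we obtain a map $S^0\to Y$ whose Hurewicz image generates $(E_n)_0Y$. Hence $Y\simeq L_nS^0$.

Now let $X\in\kappa_{1,n}$, with trivialization $\iota$. Only finitely many differentials can be non-zero on multiples of $\iota$, and their targets have finite exponent by Lemma \ref{lem:torsion}. So some $p^N\iota$ is realized by a map $L_{1,n}S^0\to X$. Its cofiber $C$ satisfies $E_n\htimes C\simeq E_n/p^N$. Since $E_n$ is descendable \cite[Theorem 4.6]{Hea}, a power of $p$ is null on $C$.

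The fiber of $L_nS^0\to L_{1,n}S^0$ is rational, so the boundary map $C\to\Sigma L_{1,n}S^0$ lifts to $\Sigma L_nS^0$. The fiber $Y$ of the lift is $E(n)$-local, and $Y_p^\wedge\simeq X$. The module $E_n\wedge Y$ is an extension of $E_n/p^N$ by $E_n$, and is therefore $p$-complete. Thus $E_n\wedge Y\simeq E_n\htimes X\simeq E_n$, and $Y$ is invertible.
\end{proof}

The group $\Pic_{0,2}$ is $\Z$ for $p\ge5$ \cite{HSa}, and is $\Z\oplus(\Z/3)^2$ for $p=3$ \cite{GHMR}. We deduce the following.

\begin{cor}
We have $\Pic_{1,2}\cong\Z$ for $p\ge5$, and $\Pic_{1,2}\cong\Z\oplus\Z/3\oplus\Z/3$ for $p=3$.
\end{cor}

\section{Local Brown--Comenetz duality}\label{sec:bc}

Let $I_{k,n}$ be the Brown--Comenetz dual of the fiber of $L_nS^0\to L_{k-1}S^0$, where $L_{-1}=0$. It lies in $\Sp_{k,n}$, and $L_{K(n)}I_{k,n}\simeq I_{n,n}$ \cite[Lemma 7.5]{Hea}. By Gross--Hopkins duality \cite{HG,Str}, the spectrum $I_{n,n}$ is $K(n)$-locally invertible, with Morava module $\Sigma^{n^2-n}(E_n)_*\langle\det\rangle$. Heard showed that $I_{0,n}$ is not dualizable when $n=1$ or $p\gg n$, and asked what happens in general.

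\begin{thm}\label{thm:bc}
The object $I_{k,n}\in\Sp_{k,n}$ is dualizable if and only if $k=n$.
\end{thm}
\begin{proof}
Suppose that $k<n$ and that $I_{k,n}$ is dualizable. If $k=0$, this is impossible. Indeed, dualizable $E(n)$-local spectra lie in the thick subcategory generated by $L_nS^0$, and so have countable homotopy groups. On the other hand, $\pi_0I_{0,n}$ is the Pontryagin dual of an infinite group, and is uncountable.

We may thus assume that $1\le k<n$. By \cite[Theorem 5.11]{Hea}, the module $E_n\htimes I_{k,n}$ is $K(n)$-local. It is therefore equivalent to $L_{K(n)}(E_n\wedge I_{n,n})$, which is a suspension of $E_n$. Hence $I_{k,n}$ is invertible.

By Theorem \ref{thm:picalg}, the Morava module of $I_{n,n}$ is then that of a sphere. So, for some integer $t$, the module $\omega^t(R)$ has a generator $e$ on which $\bS$ acts by $\det$. For every $m$, the image of $e$ in $\omega^t(R)/I_{n-1}^m$ is fixed by an open subgroup of $\bS$. By Proposition \ref{prop:rigid} it is fixed by all of $\bS$. This forces $\det$ to be the trivial character, whereas $\det\colon\bS\to\Z_p^\times$ is surjective.
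\end{proof}

\end{document}
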